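\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sep}{\mathrm{sep}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{ex}[theo]{Example}

\begin{document}

\title{Relations between Schur indexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a group of Brauer classes over a field $F$, or a system of such groups over the intermediate fields of a Galois extension of $F$. We determine all the values which the indexes of these classes can take simultaneously after a regular extension of $F$. Four classical divisibility relations are the only constraints, and in characteristic zero this remains true over fields of cohomological dimension at most two. We deduce the possible indexes of the Tits algebras of the semisimple groups of any given inner or outer type, and the possible index functions of finite groups of Brauer classes on smooth projective complex varieties.
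\end{abstract}

\maketitle

The Schur index satisfies well-known divisibility relations with respect to tensor products, tensor powers, restrictions and corestrictions. This note deals with the problem of deciding whether it satisfies any other, that is, of describing the functions which occur as the index on a group of Brauer classes.

The answer was known for the powers of a single algebra (see \cite{SvdB} and \cite{codim2}). Rehmann, Tikhonov and Yanchevskii showed in \cite{RTY} that the indexes and exponents of finitely many \emph{disjoint} algebras can be lowered at will by extending scalars. In theorem \ref{main} we solve the problem for arbitrary groups of classes, whatever the relations between their elements, and over all the intermediate fields of a Galois extension at once. To our knowledge this is new even when no Galois extension is involved.

Our main application concerns the algebras attached by Tits \cite{tits} to the representations of a semisimple group. Merkurjev computed in \cite{maxind} the largest index that each of them can have. Theorem \ref{titsalg} gives all the systems of indexes which occur, for outer as well as inner types. We also show in theorem \ref{abstr} that unramified classes obey no further relation, and we obtain a parametrization of the upper motives attached to a finite group of Brauer classes. We do not bound the transcendence degree of our fields, so nothing is claimed about the period-index problem in a fixed dimension.

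The proof is short. Its geometric input is index reduction over Weil transfers of generalized Severi--Brauer varieties, a theory due to Schofield and Van den Bergh \cite{SvdB}, Blanchet \cite{blanchet}, Saltman \cite{saltman}, and Merkurjev, Panin and Wadsworth \cite{MPW}. The new observation is that each factor in such a formula is controlled by one of the classical relations, so that all the indexes can be lowered at the same time without any of them dropping too far. The first two sections set up the problem, the third solves it, and the last contains the applications.

\section{Context}

We fix a field $F$ and a separable closure $F_{\sep}$. If $E/F$ is a regular field extension and $K/F$ is finite, we write $KE$ for the field $K\otimes_FE$.

\textbf{Generalized Severi--Brauer varieties.} Let $A$ be a central simple algebra of degree $n$ over a field $K$ and let $1\leq r\leq n$. The variety $X(r;A)$ of right ideals of reduced dimension $r$ in $A$ has a point over an extension $E/K$ if and only if $\ind(A_E)$ divides $r$ (see \cite[\S 1]{KMRT}). Over $K_{\sep}$ it becomes the Grassmannian of $r$-dimensional subspaces of an $n$-dimensional space. We denote by $\mathcal Q$ its tautological quotient bundle, of rank $n-r$.

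The Weil transfer along a finite separable extension $K/F$ is denoted by $R_{K/F}$. For a projective $K$-variety $X$, there is a canonical morphism $R_{K/F}(X)_K\to X$, and $R_{K/F}(X)$ becomes over $F_{\sep}$ the product of the conjugates of $X$.

\textbf{Twisted sheaves.} Let $X$ be a geometrically integral $K$-variety and $b\in\Br(K)$. Represent $b$ by a $2$-cocycle $c$ of a finite Galois extension $K'/K$, which we allow to be enlarged. A \emph{sheaf of type $b$} on $X$ is a coherent sheaf $\mathcal E$ on $X_{K'}$, endowed with isomorphisms $\gamma^*\mathcal E\to\mathcal E$, for $\gamma\in\Gal(K'/K)$, which satisfy the descent condition up to the factor $c$. By Morita equivalence, such sheaves correspond to coherent sheaves of modules over a central simple algebra of class $b$. The rank $\rk(\mathcal E)$ and the Euler characteristic $\chi(\mathcal E)$ are computed over $K_{\sep}$. We use the following standard properties.

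\begin{fact}\label{twisted}
\begin{enumerate}
\item Types are compatible with pull-backs and extension of scalars. They add under tensor products, and the $i$-th exterior power of a bundle of type $b$ has type $ib$.
\item If $X$ is projective and $\mathcal E$ has type $b$, then $\ind(b)$ divides $\chi(\mathcal E)$.
\item There is a sheaf of type $b$ on $X$ whose rank is $\ind(b_{K(X)})$.
\item If $K/F$ is finite separable, $X$ is projective and $\mathcal V$ is a bundle of type $b$ on $X$, then the exterior tensor product of the conjugates of $\mathcal V$ is a bundle of type $\cores_{K/F}(b)$ on $R_{K/F}(X)$.
\item The bundle $\mathcal Q^\vee$ on $X(r;A)$ has type $[A]$.
\end{enumerate}
\end{fact}

For (2), the cohomology groups of $\mathcal E$ are vector spaces of type $b$. For (3), one extends a simple module from the generic point. Assertion (4) is the description of the corestriction by tensor induction, and (5) fixes our sign convention.

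\section{Index functions}

From now on $L\subset F_{\sep}$ is a Galois extension of $F$, finite or not. By an \emph{intermediate field} we mean a finite extension of $F$ contained in $L$.

\begin{df}
A \emph{system} $M$ consists of an abelian group $M(K)$ for each intermediate field $K$, together with homomorphisms
$$\res:M(K)\to M(K')\qquad\text{and}\qquad\cores:M(K')\to M(K)$$
for each $F$-embedding $K\to K'$ of intermediate fields. A morphism of systems is a family of homomorphisms which commute with these maps.
\end{df}

The Brauer groups form a system, denoted by $\Br$. A discrete $\Gal(L/F)$-module $N$ gives the system $K\mapsto N^{\Gal(L/K)}$, whose corestrictions are the trace maps. For $L=F$ we simply identify systems of this kind with abelian groups.

\begin{df}
An \emph{index function} on a system $M$ assigns to each element $x$ of each group $M(K)$ a positive integer $w(x)$, subject to the following conditions.
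\begin{itemize}
\item[(I1)] For $x,y\in M(K)$, $w(x+y)$ divides $w(x)w(y)$.
\item[(I2)] For $x\in M(K)$ and $k\in\mathbb Z$, $w(kx)$ divides $w(x)/\gcd(k,w(x))$.
\item[(I3)] For an embedding $K\to K'$ of degree $d$ and $x\in M(K)$, $w(\res x)$ divides $w(x)$, and $w(x)$ divides $d\cdot w(\res x)$.
\item[(I4)] For an embedding $K\to K'$ of degree $d$ and $x\in M(K')$, $w(\cores x)$ divides $w(x)^d$.
\end{itemize}
\end{df}

Taking $k=0$ and $k=-1$ in (I2), we get $w(0)=1$ and $w(-x)=w(x)$. By (I3), $w$ is invariant under Galois conjugation. An index function on an abelian group is a function satisfying (I1) and (I2).

\begin{prop}\label{necessary}
Let $\beta:M\to\Br$ be a morphism of systems and $E/F$ a regular extension. For $x\in M(K)$, set $w_E(x)=\ind(\beta(x)_{KE})$. Then $w_E$ is an index function, and $w_E(x)$ divides $\ind(\beta(x))$.
\end{prop}

\begin{proof}
Conditions (I1) and (I3) and the last assertion are basic properties of the index, and (I2) is Albert's bound on the index of a tensor power. Corestriction commutes with extension of scalars to $E$. Along an extension of degree $d$ it sends an algebra of degree $n$ to an algebra of degree $n^d$, which gives (I4).
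\end{proof}

The next section proves the converse.

\section{Prescribing the indexes}

\textbf{Ranks of twisted sheaves on products of Weil transfers.} Lemma \ref{rank} below is a form of the index reduction formulas of \cite{MPW}. We derive it from the Koszul resolution of a point, since we need to keep track of each of its terms.

\begin{notation}\label{nota}
Let $K_1,\dots,K_s$ be intermediate fields. For each $j$, let $A_j$ be a central simple $K_j$-algebra of degree $n_j$ and let $1\leq r_j\leq n_j$. We set
$$W=\prod_{j=1}^sR_{K_j/F}\,X(r_j;A_j).$$
Let $\Sigma$ be the disjoint union of the sets of $F$-embeddings $K_j\to L$. For $\sigma:K_j\to L$ in $\Sigma$, we write $r_\sigma=r_j$ and $n_\sigma=n_j$. Over $F_{\sep}$ the variety $W$ is a product of Grassmannians indexed by $\Sigma$, with quotient bundles $\mathcal Q_\sigma$.

Let $P$ be the finite set of families $m=(m_{\sigma,i})$ of non-negative integers, indexed by $\sigma\in\Sigma$ and $0\leq i\leq n_\sigma-r_\sigma$, such that $\sum_im_{\sigma,i}=r_\sigma$ for every $\sigma$. The group $\Gal(L/F)$ acts on $P$ through $\Sigma$. For $m\in P$ we put
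$$k_\sigma(m)=\sum_ii\,m_{\sigma,i},\qquad c_\sigma(m)=\frac{r_\sigma!}{\prod_im_{\sigma,i}!},\qquad\mathcal V_m=\bigotimes_{\sigma,i}\big(\Lambda^i\mathcal Q_\sigma^\vee\big)^{\otimes m_{\sigma,i}}.$$
\end{notation}

\begin{lem}\label{multinomial}
The integer $r_\sigma/\gcd(k_\sigma(m),r_\sigma)$ divides $c_\sigma(m)$.
\end{lem}

\begin{proof}
For each $i$, the number $m_{\sigma,i}c_\sigma(m)/r_\sigma$ is either zero or a multinomial coefficient. Hence $r_\sigma$ divides $k_\sigma(m)c_\sigma(m)$.
\end{proof}

\begin{lem}\label{rank}
Let $K$ be an intermediate field, $b\in\Br(K)$, and $\mathcal E$ a sheaf of type $b$ on $W_K$. For $m\in P$, let $K_m$ be the intermediate field fixed by the stabilizer of $m$ in $\Gal(L/K)$. Then
$$\rk(\mathcal E)=\sum_m\pm\,[K_m:K]\cdot\prod_{\sigma\in\Sigma}c_\sigma(m)\cdot\chi(\mathcal E\otimes\mathcal V_m),$$
where $m$ runs through representatives of the $\Gal(L/K)$-orbits in $P$.
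\end{lem}

\begin{proof}
We work over $F_{\sep}$. Choose a rational point $z=(S_\sigma)_{\sigma\in\Sigma}$ of $W$ at which $\mathcal E$ is locally free. A basis of each subspace $S_\sigma$ gives a section of $\bigoplus_\sigma\mathcal Q_\sigma^{\oplus r_\sigma}$. Its zero scheme is the reduced point $z$ and the rank of the bundle is $\dim(W)$, so the section is regular. Its Koszul complex shows that, in the Grothendieck group,
$$[\mathcal O_z]=\prod_{\sigma\in\Sigma}\Big(\sum_i(-1)^i[\Lambda^i\mathcal Q_\sigma^\vee]\Big)^{r_\sigma}=\sum_{m\in P}\ \prod_{\sigma\in\Sigma}(-1)^{k_\sigma(m)}c_\sigma(m)\cdot[\mathcal V_m].$$
We multiply by $[\mathcal E]$ and take Euler characteristics. The left-hand side gives $\rk(\mathcal E)$. The conjugates of $\mathcal E$ over $K$ are isomorphic to $\mathcal E$, and the Galois group permutes the bundles $\mathcal V_m$ as it permutes their indices. The terms on the right-hand side are therefore constant on the orbits, and the orbit of $m$ has $[K_m:K]$ elements.
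\end{proof}

\textbf{The realization theorem.} We first show that imposing some of the values of an index function as upper bounds never pushes another index below its prescribed value.

\begin{lem}\label{lower}
Let $\beta:M\to\Br$ be a morphism of systems, and $w$ an index function on $M$ such that $w(x)$ divides $\ind(\beta(x))$ for all $x$. Let $x_j\in M(K_j)$ for $1\leq j\leq s$. Form the variety $W$ of notation \ref{nota}, with $r_j=w(x_j)$ and with $A_j$ the division algebra of class $\beta(x_j)$. Then $w(x)$ divides $\ind(\beta(x)_{K(W)})$ for every intermediate field $K$ and every $x\in M(K)$.
\end{lem}

\begin{proof}
By fact \ref{twisted}(3), there is a sheaf $\mathcal E$ of type $\beta(x)$ on $W_K$ whose rank is $\ind(\beta(x)_{K(W)})$. It suffices to prove that $w(x)$ divides each term of the sum in lemma \ref{rank}. We fix $m\in P$ and omit it from $k_\sigma(m)$ and $c_\sigma(m)$.

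Let $\Sigma_0$ be a set of representatives of the $\Gal(L/K_m)$-orbits in $\Sigma$. For $\sigma:K_j\to L$ in $\Sigma_0$, let $L_\sigma$ be the compositum of $K_m$ and $\sigma(K_j)$. The orbit of $\sigma$ has $[L_\sigma:K_m]$ elements. Let $x_\sigma\in M(L_\sigma)$ be the restriction of $x_j$ along $\sigma$, and set
$$y=\sum_{\sigma\in\Sigma_0}\cores_{L_\sigma/K_m}(k_\sigma x_\sigma)\ \in M(K_m).$$

Over $K_m$, the variety $W$ is the product over $\sigma\in\Sigma_0$ of the Weil transfers $R_{L_\sigma/K_m}X(r_j;A_j\otimes_{K_j}L_\sigma)$. The family $m$ is constant on each orbit. By assertions (1), (4) and (5) of fact \ref{twisted}, $\mathcal V_m$ is thus a bundle of type $\beta(y)$ on $W_{K_m}$. Writing $x'$ for the restriction of $x$ to $K_m$, we see that $\mathcal E\otimes\mathcal V_m$ has type $\beta(x'+y)$. By the hypothesis on $w$ and fact \ref{twisted}(2),
\begin{equation}\label{e1}
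w(x'+y)\ \mid\ \ind(\beta(x'+y))\ \mid\ \chi(\mathcal E\otimes\mathcal V_m).
\end{equation}

We now bound $w(y)$. By (I3), $w(x_\sigma)$ divides $r_\sigma$. If $u$ divides $v$, then $u/\gcd(k,u)$ divides $v/\gcd(k,v)$. Hence (I2) and lemma \ref{multinomial} show that $w(k_\sigma x_\sigma)$ divides $c_\sigma$. From (I1) and (I4) we get
\begin{equation}\label{e2}
w(-y)=w(y)\ \mid\ \prod_{\sigma\in\Sigma_0}c_\sigma^{[L_\sigma:K_m]}=\prod_{\sigma\in\Sigma}c_\sigma.
\end{equation}
Finally, (I3) and (I1) give
$$w(x)\ \mid\ [K_m:K]\,w(x')\ \mid\ [K_m:K]\,w(-y)\,w(x'+y).$$
Together with (\ref{e1}) and (\ref{e2}), this shows that $w(x)$ divides the term indexed by $m$.
\end{proof}

\begin{theo}\label{main}
Let $\beta:M\to\Br$ be a morphism of systems, and let $w$ assign a positive integer to each element of each group $M(K)$. The following conditions are equivalent:
\begin{enumerate}
\item there is a regular extension $E/F$ such that $\ind(\beta(x)_{KE})=w(x)$ for every intermediate field $K$ and every $x\in M(K)$;
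\item $w$ is an index function, and $w(x)$ divides $\ind(\beta(x))$ for every $x$.
\end{enumerate}
Assume that they hold. If $L/F$ and the groups $M(K)$ are finite, one can take for $E$ the function field of a product of Weil transfers of generalized Severi--Brauer varieties. If $F$ has characteristic zero, one can also choose an $E$ of cohomological dimension at most $2$.
\end{theo}

For the last assertion we need the following known fact, which is a variant of Merkurjev's construction of fields of cohomological dimension two \cite{simple}.

\begin{lem}\label{cd2}
Every field $E$ of characteristic zero has a regular extension $\widetilde E$ of cohomological dimension at most $2$ such that $\ind(b_{K\widetilde E})=\ind(b)$ for all finite extensions $K/E$ and all $b\in\Br(K)$.
\end{lem}

\begin{proof}
Let $V$ be a torsor under a semisimple simply connected group $G$ over a field $K$, and let $X$ be the Severi--Brauer variety of a central simple $K$-algebra $B$. By a theorem of Merkurjev \cite{comparison}, the forgetful map $K_0^G(Y)\to K_0(Y)$ is surjective for every smooth quasi-projective $G$-variety $Y$. Since $K_0^G(V\times X)=K_0(X)$, the composite
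$$K_0(X)\to K_0(V\times X)\to K_0(X_{K(V)})$$
is surjective. By Quillen's computation \cite[\S 8]{quillen}, $\ind(B)$ is the least positive integer $d$ such that $d[\mathcal O(1)]$ lies in the image of $K_0(X)$ in $K_0(X_{\sep})$. Hence $\ind(B_{K(V)})=\ind(B)$.

We apply this to the varieties $R_{E'/E}\{\operatorname{Nrd}_A=a\}$, where $E'/E$ is finite, $A$ is a central simple $E'$-algebra and $a\in E'^\times$. They are torsors under the simply connected groups $R_{E'/E}\operatorname{SL}_1(A)$. Let $E_1$ be the free compositum of their function fields. Construct $E_2$ from $E_1$ in the same way, and so on, and put $\widetilde E=\bigcup_iE_i$. This regular extension preserves the indexes as required. All reduced norms over the finite extensions of $\widetilde E$ are surjective, which by the Merkurjev--Suslin characterization \cite[\S 24]{suslin} means that $\widetilde E$ has cohomological dimension at most $2$.
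\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Proposition \ref{necessary} shows that (1) implies (2). Assume (2). For each finite set $S$ of pairs $(K,x)$ with $x\in M(K)$, let $W_S$ be the corresponding variety of lemma \ref{lower}. It is geometrically integral. The projections make the fields $F(W_S)$ into a directed system, whose union $E$ is regular over $F$.

Let $x\in M(K)$ and suppose that $S$ contains $(K,x)$. Then $(W_S)_K$ maps to $X(w(x);A)$, where $A$ is the division algebra of class $\beta(x)$. So $\ind(\beta(x)_{K(W_S)})$ divides $w(x)$, and by lemma \ref{lower} it equals $w(x)$. The index over a directed union of fields is attained at some stage, so $\ind(\beta(x)_{KE})=w(x)$.

Under the finiteness assumption there is a largest set $S$. In characteristic zero we may replace $E$ by the field $\widetilde E$ of lemma \ref{cd2}.
\end{proof}

\section{Consequences}

\textbf{Abstract groups of Brauer classes.} We first remove the reference to a given field.

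\begin{theo}\label{abstr}
Let $B$ be an abelian group and $w$ a function from $B$ to the positive integers. The following conditions are equivalent:
\begin{enumerate}
\item $w$ is an index function and $w(b)>1$ for $b\neq0$;
\item there are a field $E$ and an injective homomorphism $\beta:B\to\Br(E)$ with $\ind\circ\beta=w$.
\end{enumerate}
The field $E$ can be required to contain any given field and, in characteristic zero, to have cohomological dimension at most $2$. If $B$ is finite, these conditions are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item for every sufficiently large $d$, there are a smooth projective complex variety $X$ of dimension $d$ and an injective homomorphism $\beta:B\to\Br(X)$ with $\ind(\beta(b)_{\mathbb C(X)})=w(b)$ for all $b\in B$.
\end{enumerate}
\end{theo}

\begin{proof}
Each of (2) and (3) implies (1). Assume (1). For any family of integers $(k_b)_{b\in B}$ with finite support, (I1) and (I2) give
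\begin{equation}\label{e3}
w\Big(\sum_bk_bb\Big)\ \Big|\ \prod_b\frac{w(b)}{\gcd(k_b,w(b))}.
\end{equation}

To prove (2), adjoin to the given field a set of $w(b)$ variables for each $b$, and let $F_1$ be the subfield fixed by the cyclic permutations of each of these sets. The absolute Galois group of $F_1$ has independent characters $\psi_b$ of order $w(b)$. Let $F=F_1(t_b: b\in B)$ be a rational function field. Let $M$ be the free abelian group on symbols $e_b$, and send $e_b$ to the class of the cyclic algebra $(\psi_b,t_b)$.

The index of the image of $\sum k_be_b$ divides the right-hand side of (\ref{e3}). It is equal to it by the usual index formula over iterated Laurent series fields in the variables $t_b$. Theorem \ref{main}, with $L=F$, therefore applies to the pull-back of $w$ along the map $M\to B$, $e_b\mapsto b$. Over the resulting field $E$, an element of $M$ has index $1$ exactly when its image in $B$ is zero. Hence $M\to\Br(E)$ induces the required embedding of $B$.

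To prove (3), let $N$ be a common multiple of $|B|$ and of the integers $w(b)$. Let $H_b\subset\operatorname{GL}_{w(b)}(\mathbb C)$ be the finite group generated by the scalars $\mu_N$, the cyclic permutation matrix and $\operatorname{diag}(1,\zeta,\dots,\zeta^{w(b)-1})$, where $\zeta$ is a primitive $w(b)$-th root of unity. The scalar $\zeta$ is a commutator in $H_b$. By taking determinants, we see that a representation of $H_b$ on which $\mu_N$ acts through its $k$-th power has dimension divisible by $w(b)/\gcd(k,w(b))$.

Put $H=\prod_bH_b$, and embed $Z=\operatorname{Hom}(B,\mathbb C^\times)$ in its center by $z\mapsto(z(b))_b$. Irreducible representations of $H$ are tensor products of irreducible representations of the factors. By (\ref{e3}), every representation of $H$ on which $Z$ acts through $b$ has dimension divisible by $w(b)$. The standard representation of $H_b$ is one of dimension exactly $w(b)$.

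Let $\overline H=H/Z$. The Godeaux--Serre construction \cite[\S 20]{serre} gives a smooth complete intersection $Y\subset\mathbb P(V)$ of any dimension $d\geq2$ on which $\overline H$ acts freely, where $V$ is a multiple of the regular representation of $\overline H$. Let $X=Y/\overline H$. The boundary of this covering in $H^2(X,Z)$ defines a homomorphism $\beta:B\to\Br(X)$. As $X$ is smooth, $\ind(\beta(b)_{\mathbb C(X)})$ is the greatest common divisor of the ranks of the $H$-equivariant vector bundles on $Y$ on which $Z$ acts through $b$. In particular it divides $w(b)$.

For the converse we use topological $K$-theory, as Antieau and Williams do in \cite{AW}. Let $E_d$ be the $d$-skeleton of a contractible free $\overline H$-complex with finite skeleta. The inclusion $Y\to\mathbb P(V)$ is $d$-connected by the Lefschetz theorem, and $\mathbb P(V)$ has a fixed point. The constant map from $E_d$ to this point can thus be deformed to an equivariant map $E_d\to Y$.

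The completion theorem for families \cite{AHJM} identifies the pro-rings $\{K_H(E_d)\}_d$ and $\{R(H)/I^n\}_n$, where $I$ is the kernel of $R(H)\to R(Z)$. For large $d$, the image of the restriction $K_H(E_d)\to R(Z)$ to a fibre is therefore the image of $R(H)$. It follows that $w(b)$ divides the ranks of all the bundles above. So $\ind(\beta(b)_{\mathbb C(X)})=w(b)$, and $\beta$ is injective by (1).
\end{proof}

\begin{ex}
The formula $\log_2\ind(a-b)$ defines a metric on the $2$-torsion of a Brauer group. Every metric space $T$ with integer distances embeds isometrically in such a group. Indeed, let $B$ be the group of finite subsets of $T$ of even cardinality, under symmetric difference. Let $\ell(b)$ be the least total length of a partition of $b$ into pairs. By the triangle inequality, $2^\ell$ is an index function on $B$. Theorem \ref{abstr} applies, and we send $t\in T$ to the symmetric difference of $\{t\}$ and a fixed singleton.
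\end{ex}

\textbf{Tits algebras.} Let $G$ be a quasi-split semisimple simply connected group over $F$, with center $Z$ and adjoint group $\overline G$. Let $L/F$ be a finite Galois extension splitting $G$, and consider the system $M(K)=\operatorname{Hom}_K(Z_K,\mathbb G_m)$ attached to the character group of $Z$.

A $\overline G$-torsor $\xi$ over a regular extension $E/F$ has a boundary $\delta(\xi)$ in the flat cohomology group $H^2(E,Z)$. For $x\in M(K)$, the \emph{Tits class} $\beta_\xi(x)\in\Br(KE)$ is the image of $\delta(\xi)$ under $x$. These classes are compatible with restrictions and corestrictions (see \cite{tits} and \cite[\S\S 27, 31]{KMRT}). We denote by $n_G(x)$ the greatest common divisor of the dimensions of the $K$-representations of $G_K$ on which $Z$ acts through $x$.

\begin{theo}\label{titsalg}
Let $w$ assign a positive integer to each element of each group $M(K)$. The following conditions are equivalent:
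\begin{enumerate}
\item there are a regular extension $E/F$ and a $\overline G$-torsor $\xi$ over $E$ such that $\ind(\beta_\xi(x))=w(x)$ for all $x$;
\item $w$ is an index function, and $w(x)$ divides $n_G(x)$ for all $x$.
\end{enumerate}
\end{theo}

\begin{proof}
Twisting by $\xi$ a representation with central character $x$ gives a vector space of type $\pm\beta_\xi(x)$ of the same dimension. So $\ind(\beta_\xi(x))$ divides $n_G(x)$, and (1) implies (2).

Conversely, choose a representation $V$ of $\overline G$ with a dense open subset $U$ which is a $\overline G$-torsor over a variety $U/\overline G$. Let $\xi$ be the generic fibre, a torsor over $E_0=F(U/\overline G)$. We check that $\ind(\beta_\xi(x))=n_G(x)$ for $x\in M(K)$. For split groups this is Merkurjev's theorem \cite{maxind}, and the usual proof applies in general.

Consider the $G_K$-equivariant coherent sheaves on which $Z$ acts through $x$. On $\xi_{KE_0}$ they correspond to the vector spaces of type $\pm\beta_\xi(x)$, whose dimensions generate $\ind(\beta_\xi(x))\mathbb Z$. By localization, their classes come from $V_K$. By homotopy invariance of equivariant $K$-theory \cite{thomason}, they come from representations of $G_K$ with central character $x$. Hence $n_G(x)$ divides $\ind(\beta_\xi(x))$, and the two are equal.

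It remains to apply theorem \ref{main} to the Galois extension $LE_0/E_0$ and the morphism $\beta_\xi$.
\end{proof}

\begin{ex}
Let $G$ be split of type $\mathsf D_n$, with $n\geq4$ even. The three non-trivial characters of $Z$ correspond to an algebra $A$ of degree $2n$ with a quadratic pair of trivial discriminant, and to the components $C_+$ and $C_-$ of its Clifford algebra. By \cite{maxind}, the values of $n_G$ are the $2$-part of $2n$, $2^{n-1}$ and $2^{n-1}$. A triple $(a,c_+,c_-)$ of powers of $2$ therefore occurs as $(\ind A,\ind C_+,\ind C_-)$ if and only if $a$ divides $2n$, both $c_+$ and $c_-$ divide $2^{n-1}$, and each of the three numbers divides the product of the other two.
\end{ex}

\begin{ex}
Let $G$ be of type ${}^6\mathsf D_4$, with $\Gal(L/F)=S_3$. Let $a$ be the index of the Tits class of the non-trivial character over a cubic subfield $K$, and let $b$ be its index over $L$. The function $n_G$ takes the value $8$ on all non-trivial characters. Condition (I3) reads $b\mid a\mid2b$. The non-trivial character over $K$ is the trace of each of the two other non-trivial characters, so (I4) reads $a\mid b^2$. The pairs $(a,b)$ which occur are exactly
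$$(1,1),\quad(2,2),\quad(4,2),\quad(4,4),\quad(8,4),\quad(8,8).$$
The pair $(2,1)$ is excluded by (I4) alone, which shows that this condition does not follow from the other three.
\end{ex}

\textbf{Upper motives.} Let $p$ be a prime and $B$ a finite $p$-subgroup of $\Br(F)$. Consider the finite products $X$ of varieties $X(p^k;D)$, where $D$ is a division algebra with class in $B$. The \emph{upper motive} of $X$, in the sense of Karpenko \cite{upper}, is the indecomposable summand of its Chow motive with coefficients in $\mathbb F_p$ which carries the fundamental class. De Clercq proved in \cite[Proposition 4.3]{declercq} that two such products have isomorphic upper motives if and only if each has a rational point over the function field of the other.

\begin{cor}
Attaching to $X$ the function $b\mapsto\ind(b_{F(X)})$ gives a bijection from the set of isomorphism classes of these upper motives to the set of index functions $w$ on $B$ such that $w(b)$ divides $\ind(b)$ for all $b$.
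\end{cor}

\begin{proof}
If $Y$ has a point over $F(X)$, then it is rational over $F(X)$, so the indexes over $F(X)$ and over $F(X\times Y)$ agree. The criterion above thus shows that the map is well defined. Whether such a product has a point over a field depends only on the indexes of the elements of $B$ over that field, so the map is injective. It is surjective by the proof of theorem \ref{main}, with $L=F$.
\end{proof}

\end{document}
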